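# Hyperbolic chaos in self-oscillating systems based on the triple linkage: a proof for the mechanical constraint and a disproof for potential interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuznetsov proposed several self-oscillating systems of three rotators and concluded from computations that their attractors are uniformly hyperbolic at small supercriticality. We study this assertion analytically. For self-rotators joined by the mechanical constraint we prove it: every motion with nonzero velocity tends to one hyperbolic attractor, orbit equivalent to the Anosov geodesic flow. For self-rotators with potential interaction we disprove it: at all sufficiently small supercriticalities, no hyperbolic attractor contains a trajectory that stays near the constrained motions. The obstruction is variability of the unstable dimension. Damping the oscillations transverse to the constraint surface restores hyperbolicity, and we give a variational formula for the sharp damping threshold.

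## 1. Introduction

Uniformly hyperbolic attractors combine chaos with structural stability, which makes them natural candidates for robust generators of chaotic signals. For equations of physical origin, however, hyperbolicity is usually tested numerically and seldom proved.

Among conservative systems, the triple linkage of Thurston and Weeks [1] is an exception. Hunt and MacKay [2] proved that its free motion is an Anosov flow for suitable parameters, and pointed out that friction with feedback control turns an energy surface into a hyperbolic attractor. Other mechanical Anosov flows were constructed in [3, 4]. Dissipative analogues with exactly constant kinetic energy are provided by thermostats [5].

Kuznetsov [6] considered four self-oscillating versions of the linkage. The rotators are coupled either by the constraint or by a potential. The torques either regulate the total kinetic energy or act on each rotator separately. For the constraint with energy control, the attractor is an energy surface and is evidently hyperbolic. For the other three systems, hyperbolicity at small supercriticality was inferred from the angles between stable and unstable subspaces along a computed trajectory. Later work [7, 8] built an electronic generator on the self-rotators with potential interaction, again with numerical support. We know of no proof for any of these three systems.

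Structural stability of the geodesic flow does not settle the matter. In the limit of zero supercriticality the energy direction is neutral, and with potential interaction so are two directions of transverse oscillation. The terms that decide their stability are as small as the perturbation itself.

In the present article we resolve these directions. Section 2 collects the equations and tools. Section 3 proves hyperbolicity for the constrained self-rotators. Section 4 proves it for potential interaction with transverse damping above a threshold. Section 5 shows that the threshold is sharp and that the undamped models of [6] lack the asserted property.

Several ideas are borrowed. We use quadratic forms as in [9, 5] and single-frequency averaging as in [10]. Steering slow variables by switching between fast periodic orbits is due to Gelfreich and Turaev [11]; see also [12]. Transverse instability of individual periodic orbits [13] and unstable dimension variability [14, 15] are known mechanisms in other systems.

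## 2. The geodesic flow of the linkage and its perturbations

Let $\theta\in(\mathbb R/2\pi\mathbb Z)^3$ and
$$F=\cos\theta_1+\cos\theta_2+\cos\theta_3,\qquad S=\{F=0\},\qquad \omega=|\nabla F|,\qquad n=\nabla F/\omega .$$
On $S$ we have $1\le\omega^2\le3$. Let $N$ be the unit tangent bundle of $S$, with points $x=(y,e)$, geodesic vector field $X$ and contact form $\alpha$. The curvature $-\sum\cos^2\theta_i/(2\omega^4)$ is negative except at eight points, and the geodesic flow $\phi_t$ is a transitive Anosov flow [2, 6].

The torques of [6] are $M_i=\nu(\mu-\frac12\dot\theta_i^2)\dot\theta_i$ for *self-rotators* and $M_i=\nu(\mu-\frac12|\dot\theta|^2)\dot\theta_i$ for *energy control*. Here $\nu>0$, and $\mu>0$ is the supercriticality. Put
$$\delta=\sqrt{2\mu},\qquad \varepsilon=\nu\delta/2,\qquad \tau=\delta t,\qquad v=d\theta/d\tau .$$
The torque becomes $\varepsilon R(v)$, where $R_i=(1-v_i^2)v_i$ or $R_i=(1-|v|^2)v_i$, respectively. For self-rotators define functions on $N$ by
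$$q=\sum e_i^4,\qquad m=\sum e_i^2n_i^2,\qquad \sigma=\sum n_i^4 .$$
For energy control put $q=\sigma=1$ and $m=1/3$. In both cases $1/3\le q\le1$.

A *hyperbolic attractor* is a compact transitive uniformly hyperbolic set that is the intersection of the forward images of a neighbourhood. It contains the unstable manifolds of its trajectories. Its *unstable dimension*, which does not count the flow direction, is the same at all its points. We use two standard facts.

**(H1)** [9, 5] Suppose a compact invariant set without equilibria carries a continuous nondegenerate quadratic form on tangent vectors modulo the flow direction, with positive definite derivative along the linearized flow. Then the set is hyperbolic, and its unstable dimension is the positive index of the form.

**(H2)** [16] If the maximal invariant set of a compact domain is hyperbolic and lies in its interior, then the maximal invariant sets of all $C^1$-close flows are orbit equivalent to it.

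For $\xi\in\ker\alpha$ and large fixed $t_0$, set
$$\mathcal Q(\xi)=\int_0^{t_0}\big(|D\phi_t\xi|^2-|D\phi_{-t}\xi|^2\big)\,dt .$$
Its derivative along the geodesic flow is $|D\phi_{t_0}\xi|^2+|D\phi_{-t_0}\xi|^2-2|\xi|^2\ge|\xi|^2$. Thus $\mathcal Q$ is a smooth form of signature $(1,1)$.

Our systems will take the form $x'=X+A(x,z)$, $z'=B(x,z)$ with $\alpha(A)=0$, where the prime denotes $d/ds$. Call this field $Y$, and write a perturbation vector as $\beta Y+(\xi,\tilde z)$ with $\alpha(\xi)=0$. Since $\alpha(Y)=1$, Cartan's formula and the variational equations give
$$
\begin{aligned}
\beta'&=d\alpha(A,\xi),\qquad \tilde z'=(\partial_zB)\tilde z+(\partial_xB)\xi-\beta'B,\\
\mathcal Q(\xi)'&\ge(1-C\|A\|)|\xi|^2-C|\xi|\,|(\partial_zA)\tilde z| .
\end{aligned}\tag{1}
$$
Here $\|A\|$ is the $C^1$ norm in $x$. The pair $(\xi,\tilde z)$ represents the perturbation modulo the flow. Throughout, $c$ and $C$ denote positive constants independent of $\delta$.

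## 3. Three self-rotators with a mechanical constraint

The equation of motion is
$$\frac{Dv}{d\tau}=\varepsilon\,\Pi R(v),\qquad v\in T_yS,\tag{2}$$
where $D$ is the covariant derivative and $\Pi$ is the orthogonal projection onto $T_yS$. Write $v=re$ and use the arc length $ds=r\,d\tau$. Then
$$x'=X+\varepsilon A_1(x,r),\qquad r'=\varepsilon(1-r^2q),\tag{3}$$
where the smooth field $A_1$ only rotates $e$, so that $\alpha(A_1)=0$.

**Theorem 1.** *If $\nu\sqrt\mu$ is sufficiently small, system (2) has a hyperbolic attractor of unstable dimension one, orbit equivalent to the geodesic flow on $N$. It attracts every initial state with $v\ne0$.*

*Proof.* Since $1/3\le q\le1$, every such trajectory enters the interior of $N\times[\frac12,2]$ and stays there. In this domain (1) gives $\tilde r'=-2\varepsilon rq\,\tilde r+O(\varepsilon)|\xi|$, and hence
$$\big(\mathcal Q(\xi)-\tilde r^2\big)'\ge(1-C\varepsilon)|\xi|^2-C\varepsilon|\xi||\tilde r|+\tfrac23\varepsilon\tilde r^2 .$$
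The right side is positive definite for small $\varepsilon$. By (H1), the maximal invariant set is hyperbolic with unstable dimension one.

The same estimates hold with $A_1$ replaced by $\lambda A_1$, for $0\le\lambda\le1$. By (H2), all the resulting maximal invariant sets are orbit equivalent. At $\lambda=0$, the point $x$ follows the geodesic flow and the equation for $r$ is a uniform contraction. The maximal invariant set is then the graph of a continuous function on $N$, and its flow is conjugate to $\phi_t$. ∎

In particular, by [17], Lebesgue almost all initial states have the same time averages, described by a Sinai–Ruelle–Bowen measure.

## 4. Rotators with potential interaction and transverse damping

Replace the constraint by the potential $F^2/2$. We also allow a damping force $-\gamma\nu\mu(n\cdot\dot\theta)n$ near $S$, with $\gamma\ge0$. The scaled equation is
$$\frac{dv}{d\tau}=-\delta^{-2}F\nabla F+\varepsilon\big[R(v)-\gamma(n\cdot v)n\big].\tag{4}$$
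The two potential models of [6] correspond to $\gamma=0$. We take the sign of the force from Eq. (17) there, for which $S$ is the minimum of the potential; Eqs. (18) and (19) there print the opposite sign. From now on $\nu$ is fixed, so $\varepsilon$ is proportional to $\delta$.

The states close to constrained self-oscillations form the tube
$$\mathcal T_\kappa=\Big\{\tfrac34\le|v|^2+\delta^{-2}F^2\le\tfrac72,\quad (n\cdot v)^2+\delta^{-2}F^2\le\kappa\Big\}.$$
The second inequality says that transverse oscillations carry a small share of the energy. The bound $\kappa$ will not depend on $\mu$. Define
$$a=(1-\gamma)q-3m,\qquad \gamma_*=\max_P\Big(1-\frac{3\int m\,dP}{\int q\,dP}\Big),\tag{5}$$
where $P$ runs over the invariant probability measures of the geodesic flow. For energy control, $\gamma_*=0$. For self-rotators we show in Section 5 that $0<\gamma_*<1$.

**Theorem 2.** *Let $\gamma>\gamma_*$, for either choice of torques. For every sufficiently small $\kappa>0$ there is $\mu_0>0$ such that, for $0<\mu<\mu_0$, system (4) has a hyperbolic attractor in $\mathcal T_\kappa$. It has unstable dimension one, is orbit equivalent to the geodesic flow, and attracts all of $\mathcal T_\kappa$.*

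We first average out the fast oscillation.

**Lemma 1.** *For small $I_*$ and $\delta$ there are coordinates on the domain*
$$\mathcal D=\{(x,r,w):\ x\in N,\ \tfrac12\le r\le2,\ w\in\mathbb C,\ I:=|w|^2\le I_*\},$$
*and a time $s$ with $\alpha(x')=1$, in which (4) reads*
$$
\begin{aligned}
x'&=X+A_0(x,r,I)+O(\delta),\\
r'&=\frac{\varepsilon}{r\rho}(\rho^2f+Eg)+O(\delta^2),\\
w'&=\Big[\frac{i\Omega}{\delta}+\frac{\varepsilon g}{2\rho}+O(\delta^2)\Big]w,
\end{aligned}\tag{6}
$$
*up to remainders $O(\delta^6)$. Here $\Omega=O(1)$ is real, and*
$$E=\omega I,\quad \rho^2=r^2-2E,\quad f=1-\rho^2q-3mE,\quad g=1-\gamma-3\rho^2m-\tfrac32\sigma E .$$
*The displayed coefficients and $O$-terms are smooth functions of $(x,r,I)$; only the remainders involve $\arg w$. All bounds hold with first derivatives. The field $X+A_0$ describes motion on $S$ in the potential $I\omega$ at energy $r^2/2$, parametrized by arc length, so $A_0=O(I)$. Finally,*
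$$r^2=|v|^2+\delta^{-2}F^2+O(\delta),\qquad 2E=(n\cdot v)^2+\delta^{-2}F^2+O(\delta).$$

*Proof.* Write $\theta=y+\delta u\,n(y)$ with $y\in S$. Let $p=n(y)\cdot v$, and let $\eta$ be the momentum conjugate to $y$. The conservative part of (4) has symplectic form $d\eta\wedge dy+\delta\,dp\wedge du$ and Hamiltonian
$$\tfrac12(|\eta|^2+p^2+\omega^2u^2)+O(\delta),$$
which is smooth in $\delta$. Replace $(p,u)$ by $(p/\sqrt\omega,\ u\sqrt\omega)$, and $\eta$ by $\eta-\frac12\delta pu\,d\log\omega$. This change is canonical. With $w=(p+i\omega u)/\sqrt{2\omega}$, the Hamiltonian becomes $\frac12|\eta|^2+\omega I+O(\delta)$. The leading part of the vector field is $\delta^{-1}\omega\,\partial_\varphi$, where $\varphi=\arg w$.

For $k\ge1$, remove the $\varphi$-dependent part of the Hamiltonian at order $\delta^k$ by the flow of a Hamiltonian $\delta^{k+1}G$. This requires solving $\omega\,\partial_\varphi G=\Phi$ with $\Phi$ of zero mean. The solution is global and smooth, including at $w=0$. Each such transformation is $O(\delta)$-close to the identity. After finitely many steps we obtain a rotation-invariant Hamiltonian $\mathcal H$ and a remainder of any prescribed order. The flow of $\mathcal H$ conserves both $\mathcal H$ and $I$.

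Next average the dissipative terms, which start at order $\delta$, by flows of vector fields $\delta^{k+1}Z$ with $k\ge1$. The homological operator is
$$[\omega\partial_\varphi,Z]=\omega[\partial_\varphi,Z]-(Z\omega)\partial_\varphi .$$
It is invertible on fields of zero mean: solve without the last term, then correct by a multiple of $\partial_\varphi$, which annihilates $\omega$. The resulting field is the sum of the Hamiltonian field of $\mathcal H$, the average of the leading dissipative term, rotation-invariant terms $O(\delta^2)$, and a remainder $O(\delta^7)$.

To compute the average, insert $v=\rho e+pn$ with $p=\sqrt{2E}\cos\varphi$. The means of $p^2$ and $p^4$ are $E$ and $\frac32E^2$. The mean powers of the tangential and normal forces are therefore $\varepsilon\rho^2f$ and $\varepsilon Eg$, for both choices of $R$. Consequently, to leading order,
$$d\mathcal H/d\tau=\varepsilon(\rho^2f+Eg),\qquad dI/d\tau=\varepsilon gI .$$
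Put $r^2=2\mathcal H$ and $x=(y,\eta/|\eta|)$. Dividing the field by $\alpha(dx/d\tau)=\rho+O(\delta)$ gives (6). ∎

In particular,
$$r'=\varepsilon[1-r^2q+O(I)]+O(\delta^2).\tag{7}$$
For small $I_*$, trajectories cannot leave $\mathcal D$ through $r=\frac12$ or $r=2$. For small $\kappa$, the tube $\mathcal T_\kappa$ lies in $\mathcal D$, with $I\le C\kappa$.

The variable that governs transverse stability is $\ell=\log I-(1-\gamma)\log r$. By (6),
$$\ell'=\varepsilon[ra+O(I)]+O(\delta^2)+O(\delta^6/|w|).\tag{8}$$

For a function $\Phi$ along a trajectory and a length $T$, write
$$\bar\Phi(s)=\frac1T\int_0^T\Phi(s+t)\,dt,\qquad \hat\Phi(s)=\frac1T\int_0^T(T-t)\Phi(s+t)\,dt .$$
Then $\hat\Phi'=\bar\Phi-\Phi$.

**Lemma 2.** *Fix $T,c>0$ and let $\delta$ be small. Let $\Lambda\subset\mathcal D$ be a compact invariant set on which $|w|\le\delta^3$. If $\bar a\le-c$ on $\Lambda$, then $\Lambda$ is hyperbolic with unstable dimension one. If $\bar a\ge c$, it is hyperbolic with unstable dimension three.*

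*Proof.* For $|w|\le\delta^3$, equations (1) and (6) give
$$
\begin{aligned}
\mathcal Q'&\ge\tfrac12|\xi|^2-C\delta|\xi|(|\tilde r|+|\tilde w|),\\
\tilde r'&=-2\varepsilon rq\,\tilde r+O(\delta)|\xi|+O(\delta^2)(|\tilde r|+|\tilde w|),\\
(|\tilde w|^2)'&=\varepsilon(g/\rho)|\tilde w|^2+O(\delta^2)|\tilde w|(|\xi|+|\tilde r|+|\tilde w|).
\end{aligned}
$$
The bounded function $G=\varepsilon r\hat a-(1-\gamma)\log r$ satisfies $G'+\varepsilon g/\rho=\varepsilon r\bar a+O(\delta^2)$. Consider the form
$$\mathcal Q(\xi)-\tilde r^2\mp e^G|\tilde w|^2,$$
with the upper sign in the first case and the lower sign in the second. Its derivative is at least $\frac14|\xi|^2+c'\delta(\tilde r^2+|\tilde w|^2)$ for some $c'>0$. Apply (H1). ∎

*Proof of Theorem 2.* The condition $\gamma>\gamma_*$ means that $\int a\,dP<0$ for every invariant $P$. Hence there are $T,c>0$ such that $\bar a\le-2c$ along every geodesic. Otherwise, averages over longer and longer segments would yield an invariant measure with $\int a\,dP\ge0$.

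For small $I_*$ and $\delta$, we then have $\bar a\le-c$ along trajectories in $\mathcal D$. Over a segment of length $T$, the quantity $|w|$ changes by $O(\delta|w|+\delta^6)$. Treating the cases $|w|\ge2\delta^4$ and $|w|<2\delta^4$ separately, we obtain from (8)
$$\ell(s+T)\le\max\{\ell(s)-c'\delta,\ \log(C\delta^8)\}.\tag{9}$$
So for small $\kappa$, trajectories starting in $\mathcal T_\kappa$ remain in $\mathcal D$. Moreover, the maximal invariant set $\Lambda$ of $\mathcal D$ lies in $|w|\le\delta^3$. By (7), $1-o(1)\le r\le\sqrt3+o(1)$ on $\Lambda$. Thus $\Lambda$ lies in the interior of $\mathcal T_\kappa$ and attracts it. Lemma 2 gives hyperbolicity.

To identify the dynamics, multiply the following by $\lambda\in[0,1]$: the difference $x'-X$, the difference $r'-\varepsilon(1-r^2q)$, and the remainder in the $w$-equation. All the estimates persist. At $\lambda=0$, the maximal invariant set is the graph from the proof of Theorem 1, with $w=0$. Now apply (H2). ∎

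The proof also covers a smooth coefficient $\gamma(\theta)$ with $\min_S\gamma>\gamma_*$. One uses this minimum in $a$, $\ell$ and $G$, and the extra damping only improves the inequalities. An ordinary dashpot force $-\nu\mu\dot F\nabla F$ has $\gamma(\theta)=\omega^2\ge1$, so it suffices for both models.

## 5. Potential interaction with weak damping or none

**Theorem 3.** *For self-rotators the following statements hold.*

*(a) $0<\gamma_*<1$.*

*(b) Let $0\le\gamma<\gamma_*$. There are $\kappa,\mu_0>0$ such that, for $0<\mu<\mu_0$, no hyperbolic attractor of (4) is contained in $\mathcal T_\kappa$.*

*(c) Let $\gamma=0$. There are $\kappa,\mu_0>0$ such that, for $0<\mu<\mu_0$, no hyperbolic attractor of (4) contains even one forward semi-trajectory lying in $\mathcal T_\kappa$.*

Part (b) shows that the threshold of Theorem 2 is sharp. Part (c) concerns the model of [6–8]. It excludes even attractors that make large excursions from the tube.

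### 5.1. Two closed geodesics

Let $\Gamma_+$ be the curve $\theta_1=\theta_2\in[\pi/3,2\pi/3]$, $\theta_3=\vartheta$ on $S$. Let $\Gamma_-$ be the line $(\pi/2+\vartheta,\ \pi/2-\vartheta,\ \pi/2)$. They are fixed curves of the isometries
$$\theta\mapsto(\theta_2,\theta_1,\theta_3),\qquad \theta\mapsto(\pi-\theta_2,\ \pi-\theta_1,\ \pi-\theta_3)$$
of $S$, both of which preserve $\omega$. Hence they are closed geodesics, and $\nabla\omega$ is tangent to them. Regarding them as curves in $N$, we have
$$A_0(x,r,I)=0\quad\text{for } x\in\Gamma_+\cup\Gamma_-\text{ and all }r,I.\tag{10}$$

**Lemma 3.** *Let $\gamma=0$ and $b_0=\omega(\frac12-3a-\frac32\sigma)$. The arc-length mean of $a$ is positive on $\Gamma_+$ and negative on $\Gamma_-$. On both curves, $q\ge\frac12$ and the mean of $b_0$ is positive.*

*Proof.* On $\Gamma_-$ we have $\omega^2=2+\cos2\vartheta$ and $q=\frac12$, and
$$a=\frac3{2\omega^2}-1,\qquad \frac{b_0}\omega=\frac{11}4-\frac3{\omega^2}-\frac9{4\omega^4}.$$
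The means of $\omega^{-2}$ and $\omega^{-4}$ are $1/\sqrt3$ and $2/(3\sqrt3)$. So $a$ has mean $\frac{\sqrt3}2-1<0$, and $b_0/\omega$ has mean $\frac{11}4-\frac{3\sqrt3}2>0$. Since $b_0/\omega$ increases with $\omega$, Chebyshev's integral inequality shows that $b_0$ has positive mean.

On $\Gamma_+$ put $h=\sin^2\vartheta$. Then
$$e_1^2=e_2^2=\frac h{3(1+h)},\quad n_3^2=\frac{2h}{3(1+h)},\quad \omega^2=\frac{3(1+h)}2,\quad ds=\sqrt{\frac{3(1+h)}{3+h}}\,d\vartheta,$$
and therefore
$$q=\frac{3+2h+h^2}{3(1+h)^2}\ge\frac12,\qquad a=\frac{3-7h-2h^2}{3(1+h)^2},\qquad \sigma=\frac{3+2h+3h^2}{6(1+h)^2}.$$

With $t=\cos2\vartheta$, the form $a\,ds$ is a positive constant times $(-2+9t-t^2)W(t)\,d\vartheta$, where
$$W=(1-t/3)^{-3/2}(1-t/7)^{-1/2}=\sum c_kt^k .$$
The coefficients are positive. The equation $(21-10t+t^2)\,dW/dt=(12-2t)W$ gives
$$21(k+1)c_{k+1}=(10k+12)c_k-(k+1)c_{k-1}.$$
Hence the $c_k$ decrease, and $c_0,\dots,c_4=1,\ \frac47,\ \frac{37}{147},\ \frac{932}{9261},\ \frac{355}{9261}$.

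Let $J_k$ be the mean of $t^k$ over $\vartheta$. It vanishes for odd $k$, and $J_0,J_2,J_4,J_6=1,\frac12,\frac38,\frac5{16}$. The terms with $k\le4$ contribute
$$-\tfrac52+\tfrac92c_1-\tfrac{11}8c_2+\tfrac{27}8c_3-\tfrac{17}{16}c_4=\frac{3595}{148176}>0 .$$
Each remaining pair $k,k+1$, with $k$ odd, contributes $9c_kJ_{k+1}-c_{k+1}(2J_{k+1}+J_{k+3})>0$. So the mean of $a$ is positive.

Finally, $b_0\,ds$ is a positive constant times
$$\Big(7h+23-\frac{36}{1+h}\Big)(3+h)^{-1/2}\,d\vartheta .$$
The first factor ranges over $[-13,12]$ and has mean $\frac{53}2-18\sqrt2>1.04$. The second ranges over $[\frac12,\frac1{\sqrt3}]$. A covariance is at most a quarter of the product of the two ranges in modulus (Grüss's inequality). So the mean of the product exceeds $0.52-\frac{25}4\big(\frac1{\sqrt3}-\frac12\big)>0.03$. ∎

*Proof of Theorem 3(a).* The measure on $\Gamma_+$ gives $\gamma_*>0$. If $\int m\,dP=0$ for an invariant $P$, then $e_i\sin\theta_i=0$ for all $i$ along some geodesic. All $\cos\theta_i$ would be constant on it, which is impossible. Thus $\gamma_*<1$. ∎

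### 5.2. Steering along unstable curves

In $\mathcal D$, consider the vector $Z=(\tilde r,\tilde I,\delta^3\tilde w)$, where $\tilde I$ is the perturbation of $I$. The large term $i\Omega\tilde w/\delta$ does not change $|\tilde w|$, and $w$ enters the equations for $x,r,I$ only through $I$ and the remainders. So (1) and (6) give
$$\mathcal Q'\ge\tfrac34|\xi|^2-C|\xi||Z|,\qquad |\beta'|\le C(I_*+\delta)|\xi|,\qquad (|Z|^2)'\le C\delta|Z|(|\xi|+|Z|).$$
Consider the cone
$$\mathcal Q(\xi)\ge\beta^2+|Z|^2/(M\delta)^2 .$$
Take $M$ large, then $I_*$ and $\delta$ small. Inside the cone, both $\mathcal Q$ and the difference of the two sides have derivative at least $\frac12|\xi|^2$. Hence the cone is strictly forward invariant, and its vectors grow exponentially at a rate independent of $\delta$.

Call a curve tangent to the cone a *$u$-curve*, and measure its length in $N$. Along a $u$-curve of unit length, $r$ and $I$ vary by $O(\delta)$.

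For small $I_*$, the frozen fields $X+A_0(\cdot,r,I)$ generate transitive Anosov flows. Each closed geodesic $\Gamma$ continues to a closed orbit $\Gamma_{r,I}$, which tends to $\Gamma$ as $I\to0$. By (10), $\Gamma_\pm$ do not move at all.

Call a trajectory segment a *$(\Gamma,\chi)$-block* if the mean over it of each 1-Lipschitz function on $N$ is within $\chi$ of the mean over $\Gamma_{r,I}$. Here $r,I$ are the initial values.

**Lemma 4.** *Fix $\Gamma$ and $\chi>0$. For every sufficiently large $L$, and then small $\delta$, each unit $u$-curve in $\{I\le I_*/2\}$ has a subarc with two properties. All its trajectories are $(\Gamma,\chi)$-blocks on $[0,L]$, and its image at time $L$ is a unit $u$-curve.*

*Proof.* Freeze $r,I$ at the midpoint of the curve. The stable direction of the frozen flow lies in $\{\mathcal Q<0\}$. So the projection of the curve to $N$ is uniformly transverse to the weak stable foliation.

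The weak stable manifold of $\Gamma_{r,I}$ is dense. By compactness, a piece of it of uniformly bounded size meets the middle third of the projected curve. For large $L$, the frozen trajectory from the intersection point has the required means within $\chi/3$. The true trajectory differs from it by $O(\delta e^{CL})$ on $[0,L]$.

Take the subarc around this point whose image at time $L$ has unit length. By expansion in the cone, its trajectories are within $Ce^{-c(L-s)}$ of one another in $N$ at time $s$. Their means therefore differ by $O(1/L)$. ∎

Suppose now that a hyperbolic attractor $\Lambda$ contains a semi-trajectory in $\mathcal T_\kappa$. Then it contains a complete trajectory in $\mathcal T_\kappa$, in the limit set of the first. Push cone vectors forward along this trajectory from the distant past, normalize, and take a limit. The limit vector lies inside the cone and decays in backward time, so it is tangent to the weak unstable manifold.

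That manifold lies in $\Lambda$, so $\Lambda$ contains a short $u$-curve. Iterating and trimming around the trajectory gives a unit $u$-curve in $\Lambda$ with $I\le C\kappa$. Repeated use of Lemma 4 gives nested subarcs. Their intersection is a point of $\Lambda$ whose trajectory consists of blocks of our choice, provided $I$ stays below $I_*/2$.

Let $a$ have nonzero mean on $\Gamma$, and let $I_*,\chi$ be small. Equation (8) gives the following rule.

**(B)** Over a $(\Gamma,\chi)$-block starting with $|w|\ge2\delta^4$, the increment of $\ell$ has the sign of the mean of $a$ on $\Gamma$. Its modulus lies between $c\delta L$ and $C\delta L$.

For every $\gamma\ge0$, the mean of $a$ on $\Gamma_-$ is negative. Choose $\Gamma_-$-blocks forever. As in (9), for small $\kappa$ the trajectory stays in $\{I\le I_*/2\}$ and eventually satisfies $|w|\le\delta^3$. Lemma 2, with $T$ a large multiple of $L$, applies to its limit set. We conclude that
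$$\Lambda\ \text{has unstable dimension one.}\tag{11}$$

*Proof of Theorem 3(b).* Suppose $\Lambda\subset\mathcal T_\kappa$. Since $\gamma<\gamma_*$, some invariant measure has $\int a\,dP>0$. Measures on closed orbits are dense among the invariant measures of a transitive Anosov flow [18]. So $a$ has positive mean on some closed geodesic $\Gamma$.

Choose $\Gamma$-blocks forever. If $|w|$ ever exceeded $\delta^3$, rule (B) would increase $\ell$ until the trajectory left $\mathcal T_\kappa$. Hence $|w|\le\delta^3$ throughout. By Lemma 2, the limit set has unstable dimension three, contradicting (11). ∎

### 5.3. A second expanding direction

*Proof of Theorem 3(c).* Now $\gamma=0$. Put $j=e^\ell=I/r$. We need one more term in (8). From (6), the leading part of $\ell'$ is
$$\frac\varepsilon\rho\Big[\Big(1-\frac E{r^2}\Big)g-\Big(1-\frac{2E}{r^2}\Big)f\Big].$$
To first order in $E$, the bracket equals $r^2a+E(r^{-2}-4a-\frac32\sigma)$. Also $\rho^{-1}=r^{-1}(1+E/r^2)+O(E^2)$. Thus, for $j$ bounded away from zero,
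$$\ell'=\varepsilon[ra+jb+O(j^2)]+O(\delta^2),\qquad b=\omega\big(r^{-2}-3a-\tfrac32\sigma\big).\tag{12}$$

We choose constants in this order: a small level $j_0$, a large $K$, a small $\chi$, then $L$, then $T$, and finally $\delta$. Below, $C$ and the terms $O(j_0)$, $O(j_0^2)$ are uniform in these choices. The terms $O(\delta)$ and $O(\delta^2)$ may depend on them.

*Step 1: a trajectory with nearly constant $j$.* Suppose $\Lambda$ is a hyperbolic attractor containing a semi-trajectory in $\mathcal T_\kappa$. At each application of Lemma 4, choose $\Gamma_+$ if $j<j_0$ at the midpoint of the current $u$-curve, and $\Gamma_-$ otherwise. By (B), the construction stays in $\{I\le I_*/2\}$.

If $|w|\le\delta^3$ forever, all blocks are $\Gamma_+$-blocks, and Lemma 2 contradicts (11). Otherwise, (B) shows that after a finite time
$$|\ell-\log j_0|\le C_1\delta,$$
where $C_1$ depends on $j_0$ and $L$.

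*Step 2: means along this trajectory.* Let $d$ be the distance from $x$ to $\Gamma_+\cup\Gamma_-$. For large $T$ and all late times,
$$|\bar a|\le Cj_0,\qquad \bar d\le C\chi,\qquad \bar b\ge c_0,\tag{13}$$
where $c_0>0$ is an absolute constant.

The first bound follows by integrating (12) over length $T$, since $\ell$ changes by at most $2C_1\delta$. The second follows from the definition of a block. For the third, Lemma 3 gives $\bar q\ge\frac12-C\chi$. Then (7) yields $r^{-2}\ge\frac12-C(\chi+j_0)$ at late times. So $b\ge b_0-C(\chi+j_0)$, and Lemma 3 applies again.

*Step 3: linearization.* Put $V=(\tilde r,\tilde\ell)^{\mathsf T}$ and $\psi=\delta^3\tilde\varphi$, and let $\Sigma=|\xi|+|V|+|\psi|$. By (10), the derivatives of $A_0$ in $r$ and $\ell$ are $O(d)$. Equations (1), (6), (7) and (12) give
$$
\begin{aligned}
&\mathcal Q'\ge\tfrac12|\xi|^2-Cd\,|\xi||V|-O(\delta)\Sigma^2,\\
&|V'-\varepsilon\mathbb AV|\le C\varepsilon|\xi|+O(\delta^2)\Sigma,\qquad |\psi'|\le O(\delta^2)\Sigma,
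\end{aligned}
$$
where
$$\mathbb A=\begin{pmatrix}-2rq+O(j_0)&O(j_0)\\ a+O(j_0)&j_0b+O(j_0^2)\end{pmatrix}.$$

Let $\mathbb B$ be the symmetric matrix of the form $2\tilde\ell(\mathbb AV)_2-2\tilde r(\mathbb AV)_1$. By (13), the diagonal entries of $\bar{\mathbb B}$ are at least $\frac12$ and $2c_0j_0-O(j_0^2)$. Its off-diagonal entries are $O(j_0)$. For small $j_0$, therefore, $\bar{\mathbb B}\ge c_0j_0\,\mathrm{Id}$.

*Step 4: an expanding plane.* Set $\mathcal W_0=\varepsilon K\mathcal Q(\xi)+\tilde\ell^2-\tilde r^2-\psi^2$. Completing squares in $|\xi|$ gives
$$\mathcal W_0'\ge\tfrac14\varepsilon K|\xi|^2+\varepsilon V^{\mathsf T}\mathbb GV-O(\delta^2)\Sigma^2,\qquad \mathbb G=\mathbb B-C(Kd^2+K^{-1})\,\mathrm{Id}.$$
Choose $K$ large and then $\chi$ small, so that $\bar{\mathbb G}\ge\frac12c_0j_0\,\mathrm{Id}$. Since $\hat{\mathbb G}'=\bar{\mathbb G}-\mathbb G$, the corrected form $\mathcal W=\mathcal W_0+\varepsilon V^{\mathsf T}\hat{\mathbb G}V$ satisfies
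$$\mathcal W'\ge\tfrac14\varepsilon K|\xi|^2+\tfrac12\varepsilon c_0j_0|V|^2-O(\delta^2)\Sigma^2 .$$
Let $k=c_0j_0/8$. For small $\delta$ it follows that $\mathcal W'\ge k\varepsilon\mathcal W$. Indeed, the term $-\psi^2$ in $\mathcal W$ contributes $k\varepsilon\psi^2$ to $\mathcal W'-k\varepsilon\mathcal W$, and this absorbs the error in $\psi$.

The form $\mathcal W$ is bounded along the trajectory. It is positive definite on the plane spanned by the $\tilde\ell$ direction and a vector $\xi$ with $\mathcal Q(\xi)>0$. Every nonzero vector of this plane therefore grows exponentially, modulo the flow. So the stable subspace has codimension at least two modulo the flow, contradicting (11). ∎

### 5.4. Energy control

For energy control the threshold is $\gamma_*=0$. The undamped model lies exactly at the threshold, and an explicit solution shows that the conclusion of Theorem 2 fails there.

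**Theorem 4.** *For energy control with $\gamma=0$, and any $\mu,\nu,\kappa>0$, no compact hyperbolic set of unstable dimension one attracts all of $\mathcal T_\kappa$.*

*Proof.* Let $e=(1,-1,0)/\sqrt2$. Then $\theta=(\frac\pi2,\frac\pi2,\frac\pi2)+\tau e$ is a periodic solution of (4) lying in $\mathcal T_\kappa$. Any set attracting the tube contains it. Its variational equation is
$$\frac{d^2\tilde\theta}{d\tau^2}=-\delta^{-2}(\nabla F\cdot\tilde\theta)\nabla F-2\varepsilon\Big(e\cdot\frac{d\tilde\theta}{d\tau}\Big)e .$$
Since $\nabla F\perp e$ on this solution, the component along $e$ decouples. It gives the trivial multiplier and one contracting multiplier.

The orthogonal components form a periodic linear Hamiltonian system with two degrees of freedom. Its multipliers come in reciprocal pairs, so at most two lie inside the unit circle. In total there are at most three contracting multipliers, whereas unstable dimension one in the six-dimensional phase space requires four. ∎

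## 6. Conclusion

At small supercriticality, the two ways of coupling the rotators behave differently. With the mechanical constraint, self-rotators have a hyperbolic attractor that reproduces the geodesic flow and attracts all states with nonzero velocity. With potential interaction, the assertion of [6] fails, in the sense of Theorem 3(c) for self-rotators and Theorem 4 for energy control. Transverse damping above $\gamma_*$ restores hyperbolicity in both potential models, and a simple dashpot is enough.

The failure is compatible with the computations of [6–8]. The angle test samples a typical trajectory. Our obstruction uses trajectories that follow prescribed closed geodesics for long times, which a finite sample need not detect.

We have not estimated the smallness thresholds in Theorems 1–3, so these theorems make no claim about the particular values of $\mu$ simulated in [6]. We also leave open the value of $\gamma_*$ for self-rotators and the behaviour at $\gamma=\gamma_*$. For undamped energy control, Theorem 4 does not exclude a smaller hyperbolic attractor that attracts only part of the tube.
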